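\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gt}{\mathcal{G}_{\rm t}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The Order of the Phase Transition in a Quenched Amorphous Ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study a ferromagnet whose particles form a stationary ergodic point process in $\R^d$, $d\geq 2$, for instance a Poisson process. The spins are either Ising spins or unbounded spins with an even potential $V$ such that $V''$ is strictly increasing on $[0,\infty)$. We prove that: (a) at every temperature, each translation covariant quenched state is a mixture of the plus and minus states; (b) with probability one, all quenched states have the same energy density, and it is continuous in the temperature, so there is no latent heat; (c) the spontaneous magnetization can nevertheless jump. In every dimension $d\geq 2$, removing from $\Z^d$ a suitable stationary set of arbitrarily small density makes the magnetization of the nearest neighbor Ising model jump from zero to almost one. The proofs use neither random currents nor infrared estimates.
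\end{abstract}

\section{Introduction}

\subsection{Setup}

An amorphous ferromagnet is modeled by a random locally finite set $\gamma\subset\R^d$ of particles. The particle at $x$ carries a spin $\sigma_x\in\R$ with a symmetric a priori law $\chi$. Two spins at distance at most one attract each other. The positions are frozen, and one studies the Gibbs states of the spins for typical $\gamma$, called \emph{quenched states}. For Poisson $\gamma$, Daletskii, Kondratiev, Kozitsky and Pasurek \cite{DKKP} showed that such states exist, and that there are at least two of them at high density and low temperature. This leaves open the nature of the transition:
\begin{itemize}
\item How many phases are there at a given temperature?
\item Is there a latent heat?
\item Does the magnetization appear continuously?
\end{itemize}

Much is known for crystals. Lebowitz \cite{Leb} showed that the translation invariant states of the Ising model are mixtures of two phases at all but countably many temperatures. The exceptional set was removed by Bodineau \cite{Bod} below the critical temperature, and by Aizenman, Duminil-Copin and Sidoravicius \cite{ADS} at it. Raoufi \cite{Ra} treated all amenable transitive graphs, and Gunaratnam, Panagiotis, Panis and Severo \cite{GPPS} treated $\varphi^4$ spins. The last three works rest on random currents, which are not available for general potentials; see the discussion in \cite{EHL}. In random media, Aizenman and Wehr \cite{AW} excluded a latent heat for lattice models with independent disorder in $d\leq2$. For $d\geq3$, the results known to us allow a countable set of exceptional temperatures, cf. \cite{Wo}.

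\subsection{The overview of the results}

We work with a general stationary ergodic point process. The spins are Ising spins, or they belong to the class of Ellis, Monroe and Newman \cite{EMN}, with strict convexity.

Theorem \ref{main} answers the first two questions in every dimension and at every temperature, including the critical one. There are at most two covariant phases, and there is no latent heat. The energy statement holds for \emph{all} tempered quenched states, covariant or not.

The proof is based on Proposition \ref{pos}. It says that the first Griffiths inequality holds in every stationary Gibbs state of a ferromagnet with spins in a finite abelian group, whatever boundary conditions produced the state. We apply it to several replicas of the magnet placed in \emph{different} phases. This gives an algebraic constraint on their magnetizations, which forces them to agree up to sign. The changes of variables are classical \cite{Su,EMN}. The fact that positive definiteness tolerates a small negative coupling is also known; see, e.g., \cite{Pl}. We have not seen it used to compare phases.

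Theorem \ref{jump} shows that in this generality the answer to the third question is negative. There is a stationary ergodic medium in which the nearest neighbor Ising model is magnetized at its critical point. Thus a short range ferromagnet in $\R^d$ can have a jump of the magnetization without latent heat. The mechanism is related to the Thouless effect in the $1/r^2$ chain \cite{ACCN}, and to examples of graphs which percolate at criticality \cite{CC,BPT}.

One question is not settled here: we do \emph{not} decide whether the magnetization vanishes at the critical point when $\gamma$ is Poisson. Theorem \ref{main} reduces this to the absence of order in the critical free state. Theorem \ref{jump} shows that a proof must use more than stationarity and ergodicity. The analogous problem for Bernoulli percolation was solved only recently; see \cite{WY} and the references therein.

\section{Quenched Gibbs measures}

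\subsection{The underlying graph}

For a locally finite $\gamma\subset\R^d$ and distinct $x,y\in\gamma$, we write $x\sim y$ if $|x-y|\leq1$. Put $Q=[0,1)^d$, $\Lambda_n=[-n,n)^d$, and $\gamma_\Lambda=\gamma\cap\Lambda$.

\begin{definition}
The law $\pi$ of $\gamma$ is \emph{admissible} if it is translation invariant and ergodic, all moments of $|\gamma_Q|$ are finite, and the graph $(\gamma,\sim)$ almost surely has at most one infinite component. This component, possibly empty, is denoted by $\gamma^\infty$.
\end{definition}

Homogeneous Poisson measures are admissible, see \cite{MR}. So is the lattice $\Z^d$ shifted by a uniform vector in $Q$. From now on, $\pi$ is admissible.

\subsection{The Gibbs specification}

The couplings are $J_{xy}=\phi(|x-y|)$, where $\phi$ is bounded, measurable, positive on $[0,1]$, and zero on $(1,\infty)$. The probability measure $\chi$ is of one of two types:
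\begin{itemize}
\item[(I)] $\chi=(\delta_{-1}+\delta_{1})/2$.
\item[(II)] $\chi(dt)=e^{-V(t)}dt$, where $V\in C^2(\R)$ is even, $V''$ is strictly increasing on $[0,\infty)$, and $V(t)\geq c|t|^u-C$ for some $u>2$ and $c>0$.
\end{itemize}
Type (II) includes $V(t)=a_0+a_2t^2+\dots+a_{2k}t^{2k}$ with $k\geq2$, any real $a_2$, nonnegative $a_4,\dots,a_{2k-2}$, and $a_{2k}>0$.

For a bounded Borel set $\Lambda$, let
\[
H_\Lambda=\sum_{\{x,y\}\subset\gamma_\Lambda}J_{xy}\sigma_x\sigma_y,\qquad
H_{\partial\Lambda}=\sum_{x\in\gamma_\Lambda,\ y\in\gamma\setminus\Lambda}J_{xy}\sigma_x\sigma_y .
\]
The kernel $\Pi_\Lambda(\cdot|\eta)$ sets $\sigma=\eta$ outside $\Lambda$. Inside $\Lambda$, it has density proportional to $\exp(\beta H_\Lambda+\beta H_{\partial\Lambda})$ with respect to $\chi^{\otimes\gamma_\Lambda}$. We write $\mu^0_\Lambda=\Pi_\Lambda(\cdot|0)$ for the free measure and $Z_\Lambda(\beta)$ for its partition function.

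Fix $\alpha>0$. As in \cite{DKKP}, $\Gt(\beta|\gamma)$ is the set of \emph{tempered} Gibbs measures: those consistent with all $\Pi_\Lambda$ and supported on $\{\sum_x\sigma_x^2e^{-\alpha|x|}<\infty\}$.

\begin{definition}
A \emph{random Gibbs measure} is a measurable family $\mu=(\mu_\gamma)$ such that $\mu_\gamma\in\Gt(\beta|\gamma)$ for $\pi$-almost all $\gamma$. It is \emph{covariant} if the law $\pi(d\gamma)\mu_\gamma(d\sigma)$ of the marked configuration is translation invariant.
\end{definition}

The next statement is of a standard kind, cf. \cite{KKP,PV}. We prove it in the Appendix in the form we need.

\begin{proposition}\label{reg}
There are covariant weights $b_x(\gamma)\geq1$, $x\in\gamma$, such that all moments of $\sum_{x\in\gamma_Q}b_x$ are finite and the following holds for $\pi$-almost all $\gamma$ and all $\beta>0$.
\begin{itemize}
\item[(i)] If $\mu\in\Gt(\beta|\gamma)$ or $\mu=\mu^0_\Lambda$, then $\|\sigma_x\|_{L^p(\mu)}\leq Cp\,b_x$ for all $p\geq1$. The constant $C$ is non-random and is bounded for bounded $\beta$.
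\item[(ii)] In the stochastic order, $\Gt(\beta|\gamma)$ has a greatest element $\mu^+$ and a least element $\mu^-$. They are exchanged by $\sigma\mapsto-\sigma$.
\item[(iii)] The moments $\mu_\Lambda^0(\sigma_{x_1}\cdots\sigma_{x_k})$ are nonnegative and nondecreasing in $\Lambda$ and $\beta$. As $\Lambda\uparrow\R^d$, $\mu^0_\Lambda$ converges to some $\mu^0\in\Gt(\beta|\gamma)$.
\end{itemize}
The families $\mu^+$, $\mu^-$ and $\mu^0$ are covariant random Gibbs measures.
\end{proposition}

The \emph{spontaneous magnetization} is
\[
m(\beta)=\E\sum_{x\in\gamma_Q}\mu^+(\sigma_x).
\]
All Gibbs measures coincide on the finite components of the graph, and spins have mean zero there. So only $\gamma^\infty$ contributes to $m(\beta)$.

\section{The Phases}

\subsection{The statement}

\begin{theorem}\label{main}
Let $\pi$ be admissible and $\chi$ be of type {\rm(I)} or {\rm(II)}.
\begin{itemize}
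\item[(a)] For every $\beta>0$, each covariant random Gibbs measure equals $q\mu^++(1-q)\mu^-$ for some non-random $q\in[0,1]$. In particular, $\mu^0=(\mu^++\mu^-)/2$.
\item[(b)] There is a continuous non-random function $e$ on $(0,\infty)$ with the following property. For $\pi$-almost all $\gamma$, all $\beta>0$ and all $\mu\in\Gt(\beta|\gamma)$,
\[
\frac{\mu(H_{\Lambda_n})}{|\Lambda_n|}\to e(\beta),\qquad
\frac{\log Z_{\Lambda_n}(\beta)}{|\Lambda_n|}\to\int_0^\beta e(s)\,ds .
\]
\end{itemize}
\end{theorem}

Let $\mu$ be a covariant random Gibbs measure. By Proposition \ref{reg} and the ergodic theorem, the limit
\begin{equation}\label{M}
M=\lim_{n\to\infty}\frac1{|\Lambda_n|}\sum_{x\in\gamma^\infty\cap\Lambda_n}\sigma_x
\end{equation}
exists almost surely and in every $L^p$, $p<\infty$. It is translation invariant, and it does not depend on the spins in any bounded set. The theorem follows from a constraint on the values of $M$.

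\begin{lemma}\label{key}
Given $\gamma$, let $\sigma^1,\dots,\sigma^4$ be sampled independently from four covariant random Gibbs measures at the same $\beta$. Let $M_1,\dots,M_4$ be the corresponding limits \eqref{M}. Then, almost surely,
\begin{equation}\label{cI}
(M_1+iM_2)^4\in(-\infty,0]
\end{equation}
for type {\rm(I)}, and
\begin{multline}\label{cII}
(M_1+M_2+M_3+M_4)(M_1+M_2-M_3-M_4)\\
\times(M_1-M_2+M_3-M_4)(M_1-M_2-M_3+M_4)\leq0
\end{multline}
for type {\rm(II)}.
\end{lemma}

The lemma is proved in the next subsection.

\begin{proof}[Proof of Theorem \ref{main}]
(a) Write $m=m(\beta)$, and let $\mu$ be covariant. The conditional law of $M$ given $\gamma$ is an invariant function of $\gamma$, so it is non-random. Hence conditioning on an event $\{M\in I\}$ of positive probability does not change the law of $\gamma$. Since this is an invariant tail event, the result is again a covariant random Gibbs measure.

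By Proposition \ref{reg}(ii), every covariant measure satisfies
\[
\E M=\E\sum_{x\in\gamma_Q}\mu_\gamma(\sigma_x)\leq m .
\]
Equality holds only for $\mu=\mu^+$, because ordered measures with the same one-site means coincide. Applying this to the conditioned measures and to their spin flips, we obtain three facts:
\begin{itemize}
\item $|M|\leq m$ almost surely;
\item $M=m$ almost surely under $\mu^+$;
\item if $M=\pm m$ has positive probability, then conditioning on it gives $\mu^\pm$.
\end{itemize}
So it remains to show that $|M|=m$, and we may assume $m>0$.

Apply Lemma \ref{key} to $(\mu^+,\mu,\mu,\mu)$. Then $M_1=m$, and $M_2,M_3,M_4$ are independent copies of $M$. Let $v\in[-m,m]$ lie in the support of the law of $M$. Both conditions in the lemma are closed, so they hold at the point $(m,v,v,v)$.

For type (I), \eqref{cI} says that the argument of $m+iv$ is an odd multiple of $\pi/4$. Thus $|v|=m$.

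For type (II), \eqref{cII} reads
\[
(m+3v)(m-v)^3\leq0,
\]
so $v=m$ or $v\leq-m/3$. The same argument for the spin flip of $\mu$ shows that $v=-m$ or $v\geq m/3$. Thus again $|v|=m$.

Finally, $\mu^0$ is symmetric, so it corresponds to $q=1/2$.

(b) Set
\[
e(\beta)=\frac12\,\E\sum_{x\in\gamma_Q}\sum_{y\sim x}J_{xy}\,\mu^0(\sigma_x\sigma_y).
\]
Let $\beta'$ tend to $\beta$ monotonically, from either side. By Proposition \ref{reg}(i) and (iii), the moments of the free state at $\beta'$ converge, and their limits determine a measure. This measure is a symmetric covariant random Gibbs measure at $\beta$. By part (a) it equals the free state at $\beta$. Dominated convergence now shows that $e$ is continuous.

If $x\sim y$ and $x+\Lambda_R\subset\Lambda_n$, $R\geq2$, then
\[
0\leq\mu^0_{x+\Lambda_R}(\sigma_x\sigma_y)\leq\mu^0_{\Lambda_n}(\sigma_x\sigma_y)\leq\mu^0(\sigma_x\sigma_y).
\]
Apply the ergodic theorem and then let $R\to\infty$. This gives $\mu^0_{\Lambda_n}(H_{\Lambda_n})/|\Lambda_n|\to e(\beta)$ almost surely, for all rational $\beta$. By monotonicity in $\beta$ and continuity of $e$, the convergence holds for all $\beta$ at once. Integration over $\beta$ gives the limit of $\log Z_{\Lambda_n}/|\Lambda_n|$.

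Now let $\mu\in\Gt(\beta|\gamma)$ and $|\varepsilon|<\beta$. For fixed spins $\eta$ outside $\Lambda$, the $\mu^0_\Lambda$-mean of $e^{\beta H_{\partial\Lambda}}$ is at least one, by symmetry and Jensen's inequality. Therefore
\[
\Pi_\Lambda\big(e^{\varepsilon H_\Lambda-\beta H_{\partial\Lambda}}\big|\eta\big)\leq Z_\Lambda(\beta+\varepsilon)/Z_\Lambda(\beta).
\]
Integrating with respect to $\mu$ and using Jensen's inequality again, we get
\[
\varepsilon\mu(H_\Lambda)-\beta\mu(H_{\partial\Lambda})\leq\log Z_\Lambda(\beta+\varepsilon)-\log Z_\Lambda(\beta).
\]
By Proposition \ref{reg}(i), $\mu(|H_{\partial\Lambda_n}|)$ is at most a constant times the sum of $b_xb_y$ over the edges leaving $\Lambda_n$. By the ergodic theorem, this sum is almost surely $o(|\Lambda_n|)$. Divide by $|\Lambda_n|$, let $n\to\infty$, and then let $\varepsilon\to0$ from both sides. Since $e$ is continuous, $\mu(H_{\Lambda_n})/|\Lambda_n|\to e(\beta)$.
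\end{proof}

In particular, $M=\pm m(\beta)$ in the free state at every $\beta$. So the magnet is magnetized at its critical point exactly when the critical free state has long range order.

\subsection{Proof of Lemma \ref{key}}

Let $G$ be a finite abelian group. A \emph{$G$-ferromagnet} on $\gamma$ has spins $g\in G^\gamma$ and a family of bonds $b$. Each bond is attached to a vertex or to an edge of $(\gamma,\sim)$, and the number of bonds per vertex or edge is bounded. The bond $b$ carries a constant $K_b>0$ and a character $\psi_b$ of $G^\gamma$ which depends only on the spins at that vertex or edge. The formal Gibbs weight is
\[
\exp\Big(\sum_bK_b\re\psi_b(g)\Big).
\]
Let $\Psi$ be the group of characters generated by the $\psi_b$.

\begin{proposition}\label{pos}
Let $(\mathfrak e,g)$ be a random pair with a translation invariant law, where the environment $\mathfrak e$ determines $\gamma$ and a $G$-ferromagnet on it in a covariant way. Assume that:
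\begin{itemize}
\item the sum of $K_b$ over the edge bonds with an endpoint in $Q$ has finite mean;
\item the conditional law $\nu$ of $g$ given $\mathfrak e$ is almost surely a Gibbs measure of this ferromagnet.
\end{itemize}
Then, almost surely, $\re\nu(\psi)\geq0$ for all $\psi\in\Psi$.
\end{proposition}

\begin{proof}
Call a function on a finite abelian group \emph{positive definite} if all its Fourier coefficients are nonnegative. Products of such functions are positive definite, and so is $\exp(K_b\re\psi_b)$.

Let $B$ be a finite set of bonds, and let $\Psi_B$ be the finite group generated by their characters. Expanding the exponential shows that the Fourier coefficients of
\[
W_B=\exp\Big(\sum_{b\in B}K_b\re\psi_b\Big)
\]
are strictly positive on $\Psi_B$ and vanish elsewhere. For $\psi\in\Psi_B$, the Fourier coefficients of $W_Be^{-t\re\psi}$ are real, continuous in $t$, and supported on $\Psi_B$. Hence there is $\varepsilon>0$ such that
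\begin{equation}\label{slack}
W_B\,e^{-t\re\psi}\ \text{ is positive definite for all }t\in[0,\varepsilon].
\end{equation}

Call a cube \emph{$\varepsilon$-bad} if there are a set $B$ of bonds lying in it and $\psi\in\Psi_B$ such that \eqref{slack} holds and $\re\nu(\psi)\leq-\varepsilon$. Suppose the proposition fails. Then, for some integer $R$ and some $\varepsilon>0$, the cube $\Lambda_R$ is $\varepsilon$-bad with probability $\rho>0$.

Tile $\Lambda=\Lambda_{nR}$ by $n^d$ translates of $\Lambda_R$, and fix $\mathfrak e$. Let $N$ be the number of bad tiles. In the $j$-th bad tile choose a pair $(B_j,\psi_j)$ as above, and put $F=\sum_{j=1}^N\re\psi_j$. Let $W$ be the Gibbs weight of all the bonds lying in $\Lambda$, and set
\[
z(t)=\sum_{g\in G^{\gamma_\Lambda}}W(g)\,e^{-tF(g)} .
\]
The sets $B_j$ are disjoint. So, by \eqref{slack}, $We^{-tF}$ is positive definite for $t\in[0,\varepsilon]$. The derivative $-z'(t)$ is a positive multiple of a sum of its Fourier coefficients. Hence $z(\varepsilon)\leq z(0)$.

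Let $K_\partial$ be the sum of $K_b$ over the bonds that join $\Lambda$ to its complement. Since $\nu$ is a Gibbs measure, its marginal in $\Lambda$ is at most $e^{2K_\partial}W/z(0)$. By Jensen's inequality,
\[
e^{\varepsilon^2N}\leq e^{-\varepsilon\nu(F)}\leq\nu(e^{-\varepsilon F})\leq e^{2K_\partial}\,\frac{z(\varepsilon)}{z(0)}\leq e^{2K_\partial}.
\]
Thus $\varepsilon^2N\leq2K_\partial$. Taking expectations gives $\varepsilon^2\rho\,n^d\leq Cn^{d-1}$, which is false for large $n$.
\end{proof}

We now turn to the lemma. Let $\mathcal E$ be an event of positive probability defined in terms of $M_1,\dots,M_4$. Conditioning on $\mathcal E$ preserves translation invariance and finiteness of moments. It also preserves the conditional law of the replicas in a bounded set given $\gamma$ and the spins outside that set.

\medskip\noindent\emph{Type} (I). Put
\[
g_x=e^{-i\pi/4}(\sigma^1_x+i\sigma^2_x)/\sqrt2\in G=\{1,i,-1,-i\}.
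\]
Then $\sigma^1_x\sigma^1_y+\sigma^2_x\sigma^2_y=2\re(g_x\bar g_y)$. So $g$ is a $G$-ferromagnet with characters $g_x\bar g_y$, constants $2\beta J_{xy}$, and environment $\mathfrak e=\gamma$. The set $\gamma^\infty$ is connected and $g_x^4=1$. Hence $g_{x_1}\cdots g_{x_{4k}}\in\Psi$ for all $x_1,\dots,x_{4k}\in\gamma^\infty$.

Let $w=e^{-i\pi/4}(M_1+iM_2)/\sqrt2$. Suppose that $\mathcal E=\{\re w^{4k}<0\}$ has positive probability for some $k\geq1$, and apply Proposition \ref{pos} to the law conditioned on $\mathcal E$. Summing over $x_1,\dots,x_{4k}\in\gamma^\infty\cap\Lambda_n$ gives
\[
\E\Big[\re\Big(\frac1{|\Lambda_n|}\sum_{x\in\gamma^\infty\cap\Lambda_n}g_x\Big)^{4k}\ \Big|\ \mathcal E\Big]\geq0 .
\]
In the limit $n\to\infty$ we get $\E[\re w^{4k}\,|\,\mathcal E]\geq0$, a contradiction. Thus almost surely $\re w^{4k}\geq0$ for all $k$. A complex number all of whose powers have nonnegative real part is real and nonnegative. So $w^4\geq0$, which is \eqref{cI}.

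\medskip\noindent\emph{Type} (II). Following \cite{EMN}, make at each site the orthogonal change of variables
\begin{align*}
\tau^1&=\tfrac12(\sigma^1+\sigma^2+\sigma^3+\sigma^4),&
\tau^2&=\tfrac12(\sigma^1+\sigma^2-\sigma^3-\sigma^4),\\
\tau^3&=\tfrac12(\sigma^1-\sigma^2+\sigma^3-\sigma^4),&
\tau^4&=\tfrac12(-\sigma^1+\sigma^2+\sigma^3-\sigma^4).
\end{align*}
Almost surely, no $\tau^j_x$ vanishes. At a given site write $\tau^j=2a_js^j$, with $a_j>0$ and $s^j=\pm1$.

Inverting the change of variables shows that $\pm\sigma^1,\dots,\pm\sigma^4$ are the eight sums $\epsilon\cdot a$ with $\epsilon\in\{\pm1\}^4$ and $\epsilon_1\epsilon_2\epsilon_3\epsilon_4=-s^1s^2s^3s^4$. Since $V$ is even,
\[
\sum_{i=1}^4V(\sigma^i)=\frac14\sum_\epsilon V(\epsilon\cdot a)-K\,s^1s^2s^3s^4,
\]
where both here and below $\epsilon$ runs over all of $\{\pm1\}^4$, and
\[
K=\frac14\sum_\epsilon\epsilon_1\epsilon_2\epsilon_3\epsilon_4\,V(\epsilon\cdot a).
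\]
We claim that $K>0$. Indeed, $2K=U(a_3+a_4)-U(a_3-a_4)$ with
\[
U(v)=\int_{-a_1}^{a_1}\int_{-a_2}^{a_2}V''(v+t_1+t_2)\,dt_2\,dt_1 .
\]
If a continuous function $f$ is even and strictly increasing on $[0,\infty)$, then so is $v\mapsto\int_{-a}^af(v+t)\,dt$, because its derivative $f(v+a)-f(v-a)$ is positive for $v>0$. Using this twice, we see that $U$ is even and strictly increasing on $[0,\infty)$. This proves the claim.

Let $\mathfrak e$ consist of $\gamma$ and all the $|\tau^j_x|$. We have $\sum_i\sigma^i_x\sigma^i_y=\sum_j\tau^j_x\tau^j_y$. So, given $\mathfrak e$, the signs $g_x=(s^1_x,\dots,s^4_x)$ form a $\{\pm1\}^4$-ferromagnet with two kinds of bonds:
\begin{itemize}
\item edge bonds $s^j_xs^j_y$, with constants $\beta J_{xy}|\tau^j_x\tau^j_y|>0$;
\item vertex bonds $s^1_xs^2_xs^3_xs^4_x$, with constants $K_x>0$.
\end{itemize}
The integrability required in Proposition \ref{pos} follows from Proposition \ref{reg}(i). Since $\gamma^\infty$ is connected, $s^1_{x_1}s^2_{x_2}s^3_{x_3}s^4_{x_4}\in\Psi$ for all $x_1,\dots,x_4\in\gamma^\infty$.

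Let $T_j$ be the limit \eqref{M} for $\tau^j$. Suppose that $\mathcal E=\{T_1T_2T_3T_4<0\}$ has positive probability. Proposition \ref{pos}, applied to the law conditioned on $\mathcal E$, gives
\[
\E\big[\tau^1_{x_1}\tau^2_{x_2}\tau^3_{x_3}\tau^4_{x_4}\,\big|\,\mathfrak e,\mathcal E\big]\geq0,\qquad x_1,\dots,x_4\in\gamma^\infty .
\]
Sum over $x_1,\dots,x_4\in\gamma^\infty\cap\Lambda_n$, divide by $|\Lambda_n|^4$, and use the convergence in $L^4$. We get $\E[T_1T_2T_3T_4\,|\,\mathcal E]\geq0$, a contradiction. Hence $T_1T_2T_3T_4\geq0$ almost surely, which is \eqref{cII}. \qed

\section{A Jump of the Magnetization}

\subsection{The statement}

In this section $\chi$ is of type (I) and $\phi=1$ on $[0,1]$. If $\gamma$ is a translate of a subset of $\Z^d$, the model is the nearest neighbor Ising model on that subset.

\begin{theorem}\label{jump}
Let $d\geq2$ and $\varepsilon\in(0,1)$. For every sufficiently large $\beta_0$ there is an admissible $\pi$, supported on translates of connected subsets of $\Z^d$ and of density at least $1-\varepsilon$, such that
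\[
m(\beta)=0\quad\text{for all }\beta<\beta_0,\qquad m(\beta_0)\geq1-\varepsilon .
\]
\end{theorem}

By Theorem \ref{main}, the energy density of this magnet is continuous at $\beta_0$.

We use three standard facts. The side of a lattice cube means the number of sites along its edge.
\begin{itemize}
\item[(F1)] On any locally finite graph, $\mu^+(\sigma_x)$ is at least the probability that $x$ lies in an infinite cluster of Bernoulli bond percolation with parameter $\tanh\beta$. This is the comparison inequality for the random-cluster model \cite{GrRC}.
\item[(F2)] Let $\vartheta(t)$ be the probability that the corner of the orthant $\Z_+^d$ lies in an infinite cluster of bond percolation with parameter $t$ in that orthant. Then $\vartheta(t)\to1$ as $t\to1$, by the Peierls argument in a quadrant.
\item[(F3)] Call a cube of side $w$ \emph{good} if the percolation inside it has exactly one cluster of diameter at least $w/2$, and this cluster meets all its faces. For $t$ close enough to one, a cube is good with probability at least $1-Ce^{-cw}$, where $c>0$. See \cite[Section 7.4]{Gr} and \cite{PP}.
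\end{itemize}

\subsection{Proof of Theorem \ref{jump}}

Take $\beta_0$ so large that $t_0=\tanh\beta_0$ satisfies (F3) and $\vartheta:=\vartheta(t_0)\geq1-\varepsilon/4$. Put $N_n=\lfloor2^n/(n+1)^2\rfloor$, and let $\ell_n$ be the largest integer with $N_nt_0^{\ell_n}\geq n$. Then
\begin{equation}\label{ell}
n\leq N_nt_0^{\ell_n}<n/t_0,\qquad \ell_n/n\to\log2/|\log t_0| .
\end{equation}

\medskip\noindent\emph{The cells.} Fix a large integer $k$. For $n\geq k$ we define a connected set $S_n\subset\Z^d$ inside a cube of side $L_n\geq2^n$, together with a subset called its \emph{frame}. The set $S_k$ is a full cube of side $L_k=2^k$, and it is its own frame. Given $S_n$, put
\[
L_{n+1}=2L_n+3(\ell_n-1)+2(n+1)^2
\]
and build $S_{n+1}$ in a cube of this side as follows.
\begin{itemize}
\item Its frame consists of the outer $(n+1)^2$ layers of the cube.
\item Inside the frame place $2^d$ copies of $S_n$, separated from each other and from the frame by $\ell_n-1$ vacant layers.
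\item Each copy has one face that is orthogonal to the first axis and looks at the frame. On this face take $N_n$ sites spaced $(n+1)^2$ apart along the second axis, starting from the corner with the smallest coordinates. Join each of these sites to the frame by a straight \emph{chain} of $\ell_n$ edges.
\end{itemize}
A copy of $S_n$ is thus attached to the rest of $S_{n+1}$ only by its $N_n$ chains. The inner sites of these chains have degree two.

Since $L_{n+1}-2L_n=O(n^2)$, the sequence $2^{-n}L_n$ increases to a finite limit $L_*$, and $L_*\to1$ as $k\to\infty$. For $n\geq j$, the cubes of the copies of $S_j$ fill a fraction of the cube of $S_n$ that is at least
\[
\rho_j=(2^{-j}L_j/L_*)^d .
\]
We have $\rho_j\to1$ as $j\to\infty$. We take $k$ so large that $\rho_k\geq1-\varepsilon/2$ and
\begin{equation}\label{sum}
\sum_{n\geq k}\big(CL_n^de^{-cn^2}+e^{-\vartheta^2n}\big)\leq\varepsilon/4 .
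\end{equation}

\medskip\noindent\emph{Below $\beta_0$.} Let $t=\tanh\beta<t_0$. Suppose that a configuration agrees with $S_{n+1}$ on the cube of $S_{n+1}$, and that $x$ lies in one of the $2^d$ copies of $S_n$. Make all the couplings within this copy infinite, and fix the outer ends of its chains to $+1$. By Griffiths' inequalities, this can only increase the mean of $\sigma_x$. A chain of $\ell_n$ edges acts as a single coupling whose hyperbolic tangent is $t^{\ell_n}$. Hence, by \eqref{ell},
\begin{equation}\label{up}
\mu^+(\sigma_x)\leq\tanh\big(N_n\operatorname{artanh}t^{\ell_n}\big)\leq N_nt^{\ell_n}\leq\frac n{t_0}\Big(\frac t{t_0}\Big)^{\ell_n}.
\end{equation}
The right-hand side tends to zero as $n\to\infty$.

\medskip\noindent\emph{At $\beta_0$.} Consider bond percolation with parameter $t_0$. Call a copy of $S_n$ \emph{sound} if all the cubes of side $n^2$ contained in its frame are good. By (F3), this fails with probability at most $CL_n^de^{-cn^2}$.

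Any two such cubes are linked by a sequence of unit shifts within the frame. The large clusters of two good cubes that differ by a unit shift intersect. So in a sound copy all these large clusters belong to one cluster, which we call the \emph{main cluster} of the copy.

Now consider a copy of $S_n$ in $S_{n+1}$. The inner end of each of its chains is a corner of a cube of side $n^2$ in its frame. The outer end is a corner of a cube of side $(n+1)^2$ in the frame of $S_{n+1}$. These cubes can be chosen disjoint for different chains. Call a chain \emph{active} if it is open and each of its ends is connected, within the corresponding cube, to a face of that cube not containing the end.

The chains are active independently, each with probability at least $\vartheta^2t_0^{\ell_n}$. By \eqref{ell}, the probability that none is active is at most $e^{-\vartheta^2n}$. If both the copy and $S_{n+1}$ are sound, an active chain joins their main clusters.

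Finally, every site $x$ of $S_k$ is a corner of a cube of side $k^2$ in $S_k$. With probability at least $\vartheta$, it is connected within that cube to a face not containing it. Combining these bounds with \eqref{sum}, we obtain, for every $n\geq k$ and every $x$ in a copy of $S_k$ in $S_n$,
\begin{equation}\label{low}
\mathbb P\big(\text{the cluster of $x$ in $S_n$ has diameter at least }n^2/2\big)\geq1-\varepsilon/2 .
\end{equation}

\medskip\noindent\emph{The point process.} Translate $S_n$ so that the origin is a uniformly chosen site of its cube. Let $P$ be a limit point, as $n\to\infty$, of the resulting laws on $\{0,1\}^{\Z^d}$. It is invariant under $\Z^d$. Say that a translate of $S_j$ \emph{occurs} if the configuration agrees with it on its cube. Consider the following local events:
\begin{itemize}
\item $A_j$: a translate of $S_{j+1}$ occurs, and the origin lies in the cube of one of its $2^d$ copies of $S_j$;
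\item $B_j$: a translate of $S_j$ occurs, and the origin lies in one of its copies of $S_k$.
\end{itemize}
We have $P(A_j)\geq\rho_j\to1$. So almost surely infinitely many $A_j$ hold, and the same is true with any other site in place of the origin. By \eqref{up}, almost surely $\mu^+(\sigma_x)=0$ for all occupied $x$ and all $\beta<\beta_0$. Moreover, any two given sites lie in the cube of one occurring translate of $S_j$ with probability tending to one. So the configuration is almost surely connected.

The events $B_j$ decrease, and $P(B_j)\geq\rho_k$. Hence their intersection $B$ has probability at least $1-\varepsilon/2$. On $B$ the origin is occupied, and $\mu^+(\sigma_0)\geq1-\varepsilon/2$ at $\beta_0$, by \eqref{low} and (F1).

Choose an ergodic component of $P$ that has the almost sure properties above and gives $B$ probability at least $1-\varepsilon/2$. Translate the configuration by an independent uniform vector in $Q$. The resulting law $\pi$ is admissible and has density at least $1-\varepsilon/2$. It satisfies $m(\beta)=0$ for $\beta<\beta_0$, and $m(\beta_0)\geq(1-\varepsilon/2)^2\geq1-\varepsilon$. \qed

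\section{Appendix: Proof of Proposition \ref{reg}}

Put $\theta=1/(u-1)\in(0,1)$, with $u=3$ for type (I). Let $n_k(x)$ be the number of points of $\gamma$ within distance $k$ of $x$, including $x$, and set
\[
b_x=\prod_{k\geq0}n_{k+1}(x)^{\theta^k}\leq\sum_{k\geq0}(1-\theta)\theta^k\,n_{k+1}(x)^{1/(1-\theta)} .
\]
The inequality is Jensen's. By Minkowski's inequality, all moments of $\sum_{x\in\gamma_Q}b_x$ are finite. In particular, $\sum_xb_x^2e^{-\alpha|x|}<\infty$ almost surely. We fix such a $\gamma$. Then any measure that obeys the bound in (i) is tempered.

The function $\kappa(s)=\log\int e^{st}\chi(dt)$ satisfies $0\leq\kappa(s)\leq C(1+|s|^{1+\theta})$. Given the other spins, $\sigma_x$ has the law $e^{th-\kappa(h)}\chi(dt)$, where $h=\beta\sum_yJ_{xy}\sigma_y$. With $s=1+|h|$, the conditional mean of $e^{s|\sigma_x|}$ is at most $2e^{\kappa(2s)}$. So the conditional probability that $|\sigma_x|>\kappa(2s)/s+r$ is at most $2e^{-r}$. Therefore, under $\Pi_\Lambda(\cdot|\eta)$,
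\[
\|\sigma_x\|_p\leq C\big(p+\|h\|_p^\theta\big),\qquad x\in\gamma_\Lambda .
\]
The finite numbers $R_x=\max\{1,\|\sigma_x\|_p/p\}$ thus satisfy
\[
R_x\leq C\,n_1(x)\max_{y\sim x}R_y^\theta,\qquad x\in\gamma_\Lambda,
\]
where $C\geq1$ does not depend on $p$ and an empty maximum is one.

Let $\xi_y=e^{\alpha|y|}$, and suppose that $|\eta_y|\leq\xi_y$ for all $y\notin\Lambda$. Iterating the last inequality until the path leaves $\Lambda$, we obtain
\begin{equation}\label{it}
R_x\leq C^{1/(1-\theta)}\,b_x\sup_{k\geq\operatorname{dist}(x,\Lambda^c)}\exp\big(\alpha\theta^k(|x|+k)\big).
\end{equation}
The supremum tends to one as $\Lambda\uparrow\R^d$. For $\eta=0$ it can be omitted, which proves (i) for $\mu^0_\Lambda$.

A tempered configuration satisfies $|\eta_y|\leq\xi_y$ for all but finitely many $y$. For $\mu\in\Gt(\beta|\gamma)$, apply the Gibbs property in $\Lambda_n$ to $\min\{|\sigma_x|^p,K\}$. Let $n\to\infty$, using \eqref{it} and Fatou's lemma, and then let $K\to\infty$. This proves (i) for $\mu$.

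By \eqref{it}, the sequence $\Pi_{\Lambda_n}(\cdot|\xi)$ is tight. The interaction has finite range, and the kernels are continuous in the boundary spins. So every limit point is a Gibbs measure, and it is tempered by \eqref{it}. By the FKG inequality, the kernels are increasing in the boundary condition. Hence, for each bounded increasing local $f$ and each $\mu\in\Gt(\beta|\gamma)$,
\[
\mu(f)=\int\Pi_{\Lambda_n}(f|\eta)\,\mu(d\eta)\leq\Pi_{\Lambda_n}(f|\xi)+o(1).
\]
Thus every limit point is the greatest element of $\Gt(\beta|\gamma)$, and the sequence converges. Its limit $\mu^+$ is measurable in $\gamma$. It is covariant because the greatest element is unique and temperedness is translation invariant. Spin flip gives $\mu^-$, which proves (ii).

The monotonicity in (iii) is given by Griffiths' inequalities, which hold for every symmetric $\chi$ \cite{Gin}. So the moments of $\mu^0_\Lambda$ converge, to limits that do not depend on the exhausting sequence. By (i), the spins have uniformly bounded exponential moments of some positive order, so these limits determine a measure $\mu^0$. As above, it is a tempered Gibbs measure, measurable in $\gamma$ and covariant. \qed

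\end{document}
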